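# The spin foam representation of Lorentzian 2+1 gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Riemannian 2+1 gravity the spin foam representation can be derived from the canonical theory. The derivation relies on the compactness of $SU(2)$. In Lorentzian signature the gauge group is $SL(2,\mathbb R)$, and the corresponding physical inner product on surfaces of higher genus has remained a formal expression.

We construct it for every genus $g\ge2$. The averages over the Gauss and curvature constraints converge, the regulator can be removed without ambiguity, and the result is the Goldman inner product on the whole moduli space. This holds for a class of states that contains the Harish-Chandra Schwartz functions and whose decay condition is sharp. For rapidly decreasing states the inner product is a convergent sum over unitary representations attached to the plaquettes, and a change of face amplitude selects the Teichmüller sector. On the torus, regulator independence fails.

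## 1 The projector for a non-compact gauge group

In Dirac's approach one obtains physical states by averaging kinematical ones over the transformations generated by the constraints (Giulini & Marolf 1999). Perez (2006), following Noui & Perez (2005), does this for Riemannian 2+1 gravity. The average is a product of delta functions of plaquette holonomies, and its character expansion is the spin foam sum. For genus $g\ge2$ the result is independent of the lattice and bounded by a multiple of $\sum_j(2j+1)^{2-2g}$.

Three things change in the physical signature.

1. Gauge orbits have infinite volume, so the Gauss constraint also requires an average that may diverge.
2. The moduli space of flat connections has infinite volume, and it is not Hausdorff at reducible connections.
3. The relevant representations are infinite dimensional, so the bound above has no meaning.

Reduced phase space quantization predicts an $L^2$ space on the moduli space (Witten 1988). Marolf (1993) and Ashtekar & Loll (1994) studied the loop representation on the torus. Freidel (2001) and Davids (2001) proposed Lorentzian state sums, Freidel & Livine (2003) built the kinematical states, and Meusburger & Noui (2008) related the constraints to combinatorial quantization. Ben Achour et al. (2013) write down the inner product in genus $g$ and note that it is formal. We know of no proof that it exists.

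One local ingredient is known. For smooth compactly supported test functions, and without the Gauss average, the curvature delta function is controlled by the rational singularities of representation varieties (Aizenbud & Avni 2016; Budur 2018; Glazer, Hendel & Sodin 2022). We do not use those results. Our main tool is a global estimate: the volume of a gauge orbit inside the ball of radius $T$ is at most $T$ times a fixed *square integrable* function on the moduli space.

## 2 Spin foams in Lorentzian 3d quantum gravity

### 2.1 The classical theory

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $G=SL(2,\mathbb R)$. The action $\int \mathrm{Tr}(e\wedge F)$ on $\Sigma\times\mathbb R$ gives two constraints, the Gauss law and $F=0$. A flat connection is a tuple $x=(a_1,b_1,\dots,a_g,b_g)\in G^{2g}$ with
$$R(x):=[a_1,b_1]\cdots[a_g,b_g]=1,\qquad [a,b]=aba^{-1}b^{-1},$$
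and gauge transformations act by conjugation. We write $\varphi^h(x)=\varphi(hxh^{-1})$.

The map $R$ is a submersion at tuples that are irreducible over $\mathbb C$ (Goldman 1984). On the irreducible flat connections this defines the measure $d\nu=\delta(R(x))\,dx$, where $dx$ is Haar measure. Their conjugacy classes form a manifold $M$ of dimension $6g-6$, on which we define $\mu$ by
$$\int\varphi\,d\nu=\int_M\eta\varphi\;d\mu,\qquad \eta\varphi:=\int_G\varphi^h\,dh. \tag{1}$$

We use two standard facts.

- The measure $\nu$ does not depend on the choice of standard generators. By Nielsen's theorem, a change of generators lifts to an automorphism of the free group sending $R$ to a conjugate of $R^{\pm1}$ (Zieschang et al. 1980). Such automorphisms preserve $dx$.
- The complex variety $R=1$ is irreducible (Rapinchuk et al. 1996). Hence a polynomial that is non-zero at some Fuchsian representation is non-zero $\nu$-almost everywhere.

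For a matrix, $\|\cdot\|$ is the Frobenius norm. For a tuple, $\|x\|=\max_i\|x_i\|\ge\sqrt2$. We write $1_T$ for the indicator function of $\|x\|\le T$, and set
$$\omega_\sigma(x)=\|x\|^{-1}(\log\|x\|)^{-\sigma}\ \lesssim\ \sum_{j\ge1}2^{-j}j^{-\sigma}\,1_{2^j}(x). \tag{2}$$
Constants, including those implied by $\lesssim$, may depend on the genus and on fixed choices.

### 2.2 The inner product from the Hamiltonian formulation

Let $\Gamma$ be a cellular decomposition of $\Sigma$ with $n$ plaquettes. As in Freidel & Livine (2003), we gauge fix a maximal tree. A thickening of the graph of $\Gamma$ is a genus $g$ surface with $n$ holes. So, for any ordering of the plaquettes, we can take as free coordinates the holonomies $x\in G^{2g}$ and $w=(w_1,\dots,w_{n-1})$. Here $w_p$ is a based loop around the $p$-th plaquette, and the last such loop is determined by
$$w_1\cdots w_n=R(x)$$
(see Lévy 2010). We call such a choice a *marking*. Haar measure $dx\,dw$ is independent of it.

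A *state* is a continuous function with $|\varphi(x,w)|\le C\,\omega_\sigma(x)$ for some $\sigma>1$.

This class contains the Harish-Chandra Schwartz functions of the holonomies, whose decay in each holonomy $y$ is $\|y\|^{-1}$ times arbitrary inverse powers of $\log\|y\|$. These include $SO(2)$-finite discrete series matrix elements and principal series wave packets. It also contains the space $\mathcal S$ of restrictions of Schwartz functions of the matrix entries, which is independent of the marking (Aizenbud & Gourevitch 2008).

No decay in $w$ is required. A refinement of $\Gamma$ can be marked with the same $x$, each old $w_p$ being a product of new ones. A state on $\Gamma$ is therefore a state on every refinement.

A *regulator* is a family $u_\epsilon$, bounded in $L^1(G^n)$, with $\int u_\epsilon=1$ and $\int|u_\epsilon|\to0$ outside every neighbourhood of the identity. It need not be positive, central or factorized. The regularized average over both constraints is
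$$\langle\varphi,\varphi'\rangle_\epsilon=\int_G dh\int dx\,dw\;\bar\varphi\,\varphi'^h\;u_\epsilon(w_1,\dots,w_n). \tag{3}$$

Finally, let $dJ$ be the Plancherel measure of $G$, carried by the principal and discrete series, and let $\chi_J$ be the characters. The spin foam amplitude is
$$A(J_1,\dots,J_n)=\int_G dh\int dx\,dw\;\bar\varphi\,\varphi'^h\prod_{p=1}^n\chi_{J_p}(w_p). \tag{4}$$

**Theorem.** *Let $g\ge2$.*

**(a)** *For all states the integral (3) converges absolutely, and*
$$\langle\varphi,\varphi'\rangle_{\rm ph}:=\lim_{\epsilon\to0}\langle\varphi,\varphi'\rangle_\epsilon=\int_M\overline{\eta\varphi}\;\eta\varphi'\,d\mu<\infty, \tag{5}$$
*where the states are restricted to flat connections. The limit depends on neither the regulator, nor $\Gamma$, nor the marking. The measure $\mu$ is a constant multiple of the Goldman volume, and $\mathcal H_{phys}=L^2(M,\mu)$.*

**(b)** *The condition $\sigma>1$ is sharp. For $\varphi=\varphi'=\omega_1$ the right side of (5) is infinite, and so is (3) for every non-negative regulator.*

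**(c)** *For $\varphi,\varphi'\in\mathcal S$ the integral (4) converges absolutely, and*
$$\langle\varphi,\varphi'\rangle_{\rm ph}=\int dJ_1\cdots\int dJ_n\;A(J_1,\dots,J_n). \tag{6}$$
*Each successive integral converges absolutely, and the plaquettes may be taken in any order.*

Section 2.7 refines (6) to each Euler class separately.

### 2.3 The volume of the moduli space

The measure $\nu$ can be computed on any cellular decomposition, so we use one adapted to pairs of pants, as Witten (1991) did for compact groups.

Cut $\Sigma$ along $3g-3$ curves $e$ into pants $P$. In each $P$ put one vertex and three loops, with $A_{P1}A_{P2}A_{P3}=1$. Across each curve $e$ put an edge $y_e$. It bounds a plaquette with relation $A\,y_eA'y_e^{-1}=1$, where $A,A'$ are the two loops parallel to $e$. Define
$$t_e=\mathrm{tr}A,\qquad \Delta_e=|t_e^2-4|^{1/2},\qquad \kappa_P=\mathrm{tr}[A_{P1},A_{P2}]-2=t_1^2+t_2^2+t_3^2-t_1t_2t_3-4,$$
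where $t_1,t_2,t_3$ are the boundary traces of $P$. Almost everywhere all $\Delta_e$ and $\kappa_P$ are non-zero.

The three traces then determine the holonomies of $P$ up to $GL(2,\mathbb R)$ conjugation, which leaves at most two $G$-classes. Fix representatives of these classes. The allowed values of $y_e$, if there are any, are $\pm\exp(s_eA_0)\,y_e^0$, where $A_0$ is the traceless part of $A$.

We need two identities, in which $dk$ is Haar measure along the conjugation orbit of $(A,B)$:
$$dA\,dB=C\,dt_1\,dt_2\,dt_3\,dk,\qquad dy\;\delta(AyA'y^{-1})=C\,\delta(\mathrm{tr}A-\mathrm{tr}A')\,ds .$$
Both come from identities between algebraic volume forms, so it suffices to check them for diagonal $A$.

Weyl's formula gives $dA=C\Delta\,dt\,d\dot k$, with $\dot k\in G/Z(A)$ and $Z(A)$ the centralizer. For the first identity write $dB=dB_{11}\,dB_{22}\,dB_{12}/|B_{12}|$. The map $(B_{11},B_{22})\mapsto(t_2,t_3)$ has Jacobian $\Delta$, and $dB_{12}/|B_{12}|$ is Haar measure along $Z(A)$. For the second, apply Weyl's formula to $A'$ and note that Haar measure on $Z(A)$ is proportional to $\Delta\,ds$.

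Dividing by the gauge group, we obtain
$$d\mu=C\prod_e dt_e\,ds_e. \tag{7}$$
The functions $t_e$ Poisson commute, and their Hamiltonian flows translate the $s_e$ (Goldman 1986). Hence (7) is the Goldman volume up to a constant.

Let $X_i$ be the traceless part of $x_i$. We introduce three functions on $M$:
$$r^2=\inf_h\sum_i\|hX_ih^{-1}\|^2,\qquad K=\prod_e\max(1,\Delta_e^{-1}),\qquad L=1+\sum_P\log^+\frac1{|\kappa_P|}.$$
Since $\|x_i\|^2\le2+2\|X_i\|^2$, the trace of any fixed loop is at most $C(1+r)^C$.

**Lemma 1.** *For $0\le\theta<1$, $k\ge0$ and $S\ge2$,*
$$\int_{r\le S}K^\theta L^k\,d\mu\lesssim(\log S)^{6g-6}.$$

Logarithmic growth is what one expects from the log Calabi–Yau property of character varieties (Whang 2016; Argüz & Bousseau 2026; Su 2026). The weights $K$ and $L$ are what we need near reducible connections.

*Proof.* Fix the traces and the pants representatives. We first show that the condition $r\le S$ confines each $s_e$ to a set of measure $\lesssim\Delta_e^{-1}L\log S$.

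If $|t_e|<2$, then $s_e$ runs over a circle of length $4\pi/\Delta_e$, and the claim is clear.

If $|t_e|>2$, diagonalize $A$ and write $y_e=\pm\,\mathrm{diag}(e^\tau,e^{-\tau})\,y_e^0$, so that $ds_e=2\,d\tau/\Delta_e$. Let $B$ and $B'$ be further boundary loops of the pants $P$ and $P'$ on the two sides of $e$ (possibly $P=P'$). Put $B''=y^0_eB'(y^0_e)^{-1}$. Then
$$\mathrm{tr}(B\,y_eB'y_e^{-1})=\text{const}+B_{21}B''_{12}\,e^{2\tau}+B_{12}B''_{21}\,e^{-2\tau}.$$
We have $\kappa_P=-\Delta_e^2B_{12}B_{21}$ and $\kappa_{P'}=-\Delta_e^2B''_{12}B''_{21}$. After a shift of $\tau$, the variable part is therefore $\pm2m\cosh2\tau$ or $\pm2m\sinh2\tau$, where
$$m=|\kappa_P\kappa_{P'}|^{1/2}/\Delta_e^2 .$$
This quantity must lie in an interval of length $CS^C$. On either half-line, an increment $d$ of $\tau$ changes it by at least $2m(\cosh2d-1)$. So the allowed values of $\tau$ have measure $\lesssim\log(2+CS^C/m)\lesssim L\log S$, as claimed.

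It remains to bound
$$\int_{|t_e|\le CS^C}L^{k+3g-3}\prod_e v(t_e)\,dt_e,\qquad v=\Delta^{-1}\max(1,\Delta^{-\theta}),$$
by a multiple of $(\log S)^{3g-3}$. Since $\theta<1$, the integral of $v$ over this range is $\lesssim\log S$. Moreover $v$ is uniformly in $L^q$ on unit intervals for some $q>1$.

Each $P$ has a boundary curve $e$ that occurs only once in its boundary, and $\kappa_P$ is a monic quadratic polynomial in that $t_e$. Thus $|\kappa_P|\ge|t_e-c_1||t_e-c_2|$, with $c_1,c_2$ real and independent of $t_e$. By Hölder's inequality, $\int v(t)\,(\log^+|t-c|^{-1})^{l}\,dt$ is bounded uniformly in $c$ for every $l>0$. Integrating first over this $t_e$ gives the required bound. ∎

### 2.4 The volume of gauge orbits

Let $V_T=\eta 1_T$ be the volume of the part of a gauge orbit that lies in $\|x\|\le T$.

**Lemma 2.** *We have $V_T\lesssim T\,U$, where $U=r^{-1}\big(\log(2+r)+L\big)$. Moreover $U\in L^1(\mu)\cap L^2(\mu)$.*

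*Proof.* Identify $\mathfrak{sl}(2,\mathbb R)$ with Minkowski space through $\langle X,Y\rangle=\mathrm{tr}XY$. Let $p_0$ be a unit antisymmetric matrix. The point $p=hp_0h^{-1}$ runs over the hyperbolic plane, and
$$N(p):=\sum_i\|h^{-1}X_ih\|^2=\sum_i\big(\langle X_i,X_i\rangle+2\langle X_i,p\rangle^2\big).$$
By irreducibility no non-zero null vector is orthogonal to all the $X_i$, so $N$ is proper. After a conjugation, its minimum $r^2$ is attained at $p_0$.

Write $X_i=k_ip_0+z_i$ and $p=\sqrt{1+|\xi|^2}\,p_0+\xi$, with $z_i$ and $\xi$ symmetric. Stationarity at $\xi=0$ gives $\sum_ik_iz_i=0$. Consequently
$$N(p)=r^2+2\Big(|\xi|^2\sum_ik_i^2+\sum_i(z_i\cdot\xi)^2\Big).$$
Let $\alpha\ge\beta$ be the eigenvalues of the quadratic form in brackets. Since $r^2=\sum_i(k_i^2+|z_i|^2)$, we have $r^2/2\le\alpha\le r^2$.

The invariant area element is $d^2\xi/\sqrt{1+|\xi|^2}\le d^2\xi/|\xi|$. The region $N\le2gT^2$ lies in a rectangle with sides $CT/\sqrt\alpha$ and $CT/\sqrt\beta$. Integrating $1/|\xi|$ over this rectangle gives
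$$V_T\lesssim\frac Tr\Big(1+\log\frac\alpha\beta\Big).$$

To bound $\beta$ from below, let $\hat z$ be a unit eigenvector for $\alpha$. Then $X_i=c_i\hat z+E_i$ with $\sum_i\|E_i\|^2=\beta$, so $\|X_iX_j-X_jX_i\|\lesssim r\sqrt\beta$. For fixed words $A,B$ in the $x_i^{\pm1}$, the Leibniz rule now gives $\|AB-BA\|\lesssim(1+r)^C\sqrt\beta$.

Apply this to two loops of a pair of pants, for which $\kappa_P=-\det(AB-BA)$. We get $|\kappa_P|\lesssim(1+r)^C\beta$. Hence $\log(\alpha/\beta)\lesssim\log(2+r)+L$, which proves the first claim.

For the second claim let $q=1$ or $2$. If $r\le1$, any fixed word is within $Cr$ of a scalar matrix, so $\Delta_e\lesssim r$ for *every* $e$. Taking the geometric mean over $e$,
$$U^q\lesssim K^{q/(3g-3)}L^q .$$
The exponent of $K$ is at most $2/3$, so Lemma 1 applies. On $2^{j-1}<r\le2^j$ we have $U^q\lesssim2^{-jq}j^qL^q$. By Lemma 1 these regions contribute a convergent series. ∎

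By (1), it follows that in every genus at least two
$$\int1_T\,d\nu\lesssim T,\qquad \int dh\int1_T\,1_{T'}^h\,d\nu=\int_MV_TV_{T'}\,d\mu\lesssim TT'. \tag{8}$$
By (2), $\eta\omega_\sigma\lesssim U$ for $\sigma>1$. So the right side of (5) is finite.

Conversely, $\|hxh^{-1}\|\le\|h\|^2\|x\|$, and the set $\|h\|^2\le T$ has volume comparable to $T$ for large $T$. Hence $V_T(x)\gtrsim T$ for large $T$, for each tuple $x$, flat or not. Then
$$\eta\omega_1(x)\gtrsim\int^\infty\frac{dT}{T\log T}=\infty .$$
This proves (b).

### 2.5 Removing the regulator

So far we have worked on the constraint surface. A regulator also probes connections that are not flat. We control these by doubling the surface. The link between square integrability and the doubled genus goes back to Frobenius's formula for finite groups.

For $k\ge1$ let $R_k$ be the product of $k$ commutators. Let $f_\psi$ be the density on $G$ of the image of $\psi\,dx$ under $R_k$. The map $R_k$ is a submersion wherever $\mathrm{tr}[a_1,b_1]\neq2$. The complement of this set is Haar null, and it is $\nu$-null when $k\ge2$.

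The equation $R_k(x)=R_k(x')$ is the flatness condition in genus $2k$, after reversing the order of the entries of $x'$. The coarea formula therefore gives, for $\psi\ge0$,
$$\|f_\psi\|_2^2\le\int\psi(x)\psi(x')\,d\nu_{\text{genus }2k}.$$
Since $1_T$ factorizes, (8) yields, for every $k\ge1$,
$$\|f_{1_T}\|_2^2\lesssim T,\qquad\int dh\,\|f_{1_T1^h_{T'}}\|_2^2\lesssim TT'. \tag{9}$$

Now split a genus $g$ tuple into its first handle and the remaining $g-1$ handles. For a product function we have $f_{\psi_1\otimes\psi_2}=f_{\psi_1}*f_{\psi_2}$, and $\|f_{\psi_1}*f_{\psi_2}\|_\infty\le\|f_{\psi_1}\|_2\|f_{\psi_2}\|_2$. From (9) and the Cauchy–Schwarz inequality in $h$,
$$\|f_{1_T}\|_\infty\lesssim T,\qquad\int dh\,\|f_{1_T1_{T'}^h}\|_\infty\lesssim TT'. \tag{10}$$

**Lemma 3.** *Let $g\ge2$ and $\sigma>1$.*

*(i) There is $\mathfrak m\in L^1(G)$ such that $|\psi|\le\omega_\sigma\omega_\sigma^h$ implies $\|f_\psi\|_\infty\le\mathfrak m(h)$.*

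*(ii) If $\psi(x,w)$ is continuous and $|\psi|\le\omega_\sigma(x)$, then $f_{\psi(\cdot,w)}(c)$ is jointly continuous in $(c,w)$. Its value at $c=1$ is $\int\psi(\cdot,w)\,d\nu$.*

*Proof.* Part (i) follows from (2) and (10), because $\sum_jj^{-\sigma}<\infty$.

For (ii), choose continuous compactly supported cutoffs $\theta_l=\theta_l'(a_1,b_1)\,\theta_l''(a_2,\dots,b_g)$ with values in $[0,1]$. Let $\theta'_l$ be supported in $\mathrm{tr}[a_1,b_1]\ne2$ and increase to $1$ there. Let $\theta''_l=1$ on tuples of norm at most $l$.

The map $R$ is a submersion on the support of $\theta_l$, so the assertion holds for $\theta_l\psi$. For $l\ge T$,
$$\|f_{(1-\theta_l)1_T}\|_\infty\le\|f_{(1-\theta'_l)1_T}\|_2\;\|f_{1_T}\|_2 ,$$
where the two factors refer to the two groups of handles. The first factor tends to zero by (9) and dominated convergence. The left side is also $\lesssim T$ for all $l$.

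Summing with (2), we see that $f_{\theta_l\psi}\to f_\psi$ uniformly in $c$ and $w$. Finally $\int\theta_l\psi\,d\nu\to\int\psi\,d\nu$ by (8) and dominated convergence. ∎

We can now prove (a). Put $\psi_{h,w}(x)=\bar\varphi\,\varphi'^h(x,w)$. Changing variables from $R(x)$ to $w_n$ in (3),
$$\langle\varphi,\varphi'\rangle_\epsilon=\int_{G^n}\Phi\,u_\epsilon,\qquad\Phi(w_1,\dots,w_n)=\int dh\;f_{\psi_{h,w}}(w_1\cdots w_n).$$
By Lemma 3 the integrals converge absolutely, and $\Phi$ is bounded and continuous. Hence the limit exists for every regulator. It equals
$$\Phi(1,\dots,1)=\int dh\int\bar\varphi\,\varphi'^h\,d\nu,$$
which is (5) by (1). This expression involves only $\nu$ and the values of the states on flat connections, so it is independent of $\Gamma$ and of the marking.

It remains to identify the Hilbert space. Given $\Psi\in C_c(M)$, choose a compactly supported $\varphi_0\ge0$ with $\eta\varphi_0>0$ on the support of $\Psi$. The function $\varphi_0\Psi/\eta\varphi_0$ on flat connections extends to a compactly supported state whose average is $\Psi$. Thus states modulo null states are dense in $L^2(M,\mu)$. This completes the proof of (a).

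Formula (7) also gives the counterpart of the $6g-6$ spins of the Riemannian theory. Fourier transformation in the $s_e$ labels physical states by $3g-3$ traces and $3g-3$ twist momenta, up to finite multiplicity. A momentum is discrete when $|t_e|<2$ and continuous when $|t_e|>2$.

### 2.6 The spin foam representation

The substitute for the Peter–Weyl theorem is the Fourier algebra $\mathsf A(G)$ (Eymard 1964; Lipsman 1974). We use the following properties.

- It is a Banach algebra under pointwise multiplication. Translations act on it isometrically and continuously, and it contains $\mathcal S(G)$ continuously.
- We have $\|f_1*f_2\|_{\mathsf A}\le\|f_1\|_2\|f_2\|_2$.
- If $H\in\mathsf A(G)$ is integrable, then $\int\|J(H)\|_{\rm tr}\,dJ=\|H\|_{\mathsf A}$ and $H(1)=\int\mathrm{tr}J(H)\,dJ$.

The characters satisfy $|\chi_J(c)|\le2\,|(\mathrm{tr}\,c)^2-4|^{-1/2}$ (Knapp 1986). They are therefore integrable against $\|c\|^{-N}$ for large $N$. Fix such an $N$, and put
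$$\|H\|_*=\|H\|_{\mathsf A}+\sup_c\|c\|^N|H(c)|.$$
If $H\in\mathsf A(G)$ decreases faster than every power of $\|c\|$, then
$$\int dJ\,\Big|\int H\chi_J\Big|\le\|H\|_{\mathsf A},\qquad H(1)=\int dJ\int H\chi_J . \tag{11}$$
Indeed, $\mathrm{tr}J(H)=\int H\chi_J$ holds for $H\in\mathcal S(G)$. It extends to our $H$, for almost every $J$, by convolving with a smooth approximate identity. This approximation converges in $\mathsf A(G)$ and has uniform decay.

To prove (c), take first product states
$$\varphi=\alpha_1(a_1,b_1)\,\alpha_2(a_2,\dots,b_g)\prod_{p<n}\beta_p(w_p)$$
with Schwartz factors, and similarly $\varphi'$. For fixed $h$ put
$$f=f_{\bar\alpha_1\alpha_1'^h}*f_{\bar\alpha_2\alpha_2'^h},\qquad\gamma_p=\bar\beta_p\,\beta_p'^h\ \ (p<n),\qquad\gamma_n=1 .$$

By (9), a dyadic decomposition and Minkowski's inequality, each of the two factors of $f$ has an $L^2$ norm that is square integrable in $h$. Hence $\int\|f\|_{\mathsf A}\,dh<\infty$. Since $\|R(x)\|\le\|x\|^{4g}$, Lemma 3(i), applied to the states multiplied by powers of $\|x\|$, controls all weighted suprema of $f$. Thus
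$$\int\|f\|_*\,dh<\infty .$$

For $p<n$, both $\|\gamma_p\|_{\mathsf A}$ and $\int\|w\|^N|\gamma_p\chi_J|\,dw$ are bounded uniformly in $h$ and $J$. The same weighted bounds hold for absolute values, so (4) converges absolutely.

For $1\le q\le n$ define
$$H_q(c)=\gamma_q(c)\prod_{p>q}\gamma_p(1)\int f(w_1\cdots w_{q-1}c)\prod_{p<q}\gamma_p(w_p)\chi_{J_p}(w_p)\,dw_p .$$
This function is an average of translates of $f$, multiplied by $\gamma_q$. It is rapidly decreasing, and $\|H_q\|_*\lesssim\|f\|_*$. By construction,
$$A=\int dh\int H_n\chi_{J_n},\qquad H_q(1)=\int H_{q-1}\chi_{J_{q-1}},\qquad\int dh\,H_1(1)=\langle\varphi,\varphi'\rangle_{\rm ph}.$$
The last equality is Lemma 3(ii). Applying (11) for $q=n,n-1,\dots,1$ proves (6), with absolute convergence at each step.

All these bounds are products of Schwartz seminorms of the factors. A general element of $\mathcal S$ is a series of products of Hermite functions of the matrix entries. The coefficients decrease rapidly, while the seminorms grow polynomially. So the result extends to all of $\mathcal S$.

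Neither (4) nor $\mathcal S$ depends on the marking, and every ordering of the plaquettes is realized by some marking. This proves (c).

For a single plaquette we have shown that $\int|A(J)|\,dJ<\infty$. This is the Lorentzian counterpart of the convergence of $\sum_j(2j+1)^{2-2g}$. It allows any sharp cutoff on the representations to be removed.

### 2.7 The geometric sector

Unlike the Riemannian moduli space, $M$ is disconnected. Commutators lift canonically to any cover of $G$. On a flat connection the lift of $R$ to the universal cover is $\zeta^j$, where $\zeta$ generates $\pi_1(G)$ and $2j$ is the Euler number. Milnor (1958) showed that $|j|\le g-1$.

Let $M_j$ be the corresponding part of $M$. The sectors $j=\pm(g-1)$ consist of copies of Teichmüller space, on which $\mu$ is a multiple of the Weil–Petersson measure (Goldman 1984, 1988). They contain the linear holonomies of flat globally hyperbolic spacetimes with Cauchy surface $\Sigma$ (Mess 2007).

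Let $\tilde G$ be the connected cover of $G$ of degree $2g-1$. In it the $2g-1$ elements $\zeta^j$ with $|j|\le g-1$ are distinct. For one plaquette and $\varphi,\varphi'\in\mathcal S$, define $\tilde A(J)$ by (4), using the characters of $\tilde G$ and the lift of $R$. Let $\zeta_J$ be the scalar by which $\zeta$ acts in $J$. (Representations of covering groups are used in two-dimensional gravity by Iliesiu et al. 2019.)

**Corollary.** *The following integral converges absolutely, and*
$$\int_{M_j}\overline{\eta\varphi}\;\eta\varphi'\,d\mu=\int_{\widehat{\tilde G}}dJ\;\zeta_J^{-j}\,\tilde A(J). \tag{12}$$

*Proof.* For $\psi\ge0$ the lifted density $\tilde f_\psi$ is at most the pullback of $f_\psi$. So (9), (10) and Lemma 3 hold on $\tilde G$, with $\tilde f_\psi(\zeta^j)=\int_{M_j}\eta\psi\,d\mu$.

The group $\tilde G$ is semisimple with finite centre. Its tempered characters are locally integrable with polynomial growth, so the argument of Section 2.6 applies. Use (11) for the function $c\mapsto\tilde f(\zeta^jc)$. The translation multiplies each Fourier coefficient by $\zeta_J^{-j}$, which gives (12). ∎

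A phase in the face amplitude thus selects the Weil–Petersson inner product of the geometric sector.

## 3 The regularization problem in genus one and beyond

The hypothesis $g\ge2$ cannot be dropped, even if one allows a multiplicative renormalization.

Let $g=1$. Take $\psi\in C_c(G^2)$ supported where $|\mathrm{tr}\,a|\ne2$. Let $u_\epsilon$ be the normalized regulator proportional to $v(\epsilon^{-1}\log c)$, where $v\ge0$ is continuous and compactly supported on the Lie algebra, with $\int v=1$.

On the support of $\psi\,u_\epsilon([a,b])$, the element $b$ is within $O(\epsilon)$ of the centralizer $Z(a)$. Write $b=e^{\epsilon Y}z$, with $z\in Z(a)$ and $Y$ in the plane $a_0^\perp$ orthogonal to the traceless part of $a$. Then $Y$ is bounded, $db=\epsilon^2(1+O(\epsilon))\,dY\,dz$, and
$$[a,b]=\exp\big(\epsilon(\mathrm{Ad}_a-1)Y+O(\epsilon^2)\big).$$
Dominated convergence gives
$$\lim_{\epsilon\to0}\ \epsilon\int\psi\,u_\epsilon([a,b])\,da\,db=\int da\int_{Z(a)}dz\;\psi(a,z)\int_{a_0^\perp}v\big((\mathrm{Ad}_a-1)Y\big)\,dY .$$

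The map $\mathrm{Ad}_a-1$ is an automorphism of $a_0^\perp$. This plane is spacelike when $a$ is elliptic and Lorentzian when $a$ is hyperbolic.

If $v$ is supported inside the timelike cone, the limit is a non-zero measure that gives no weight to elliptic $a$. If $v(0)>0$, both types have positive weight. The distinction is gauge invariant, and no rescaling reconciles the two answers. The curvature projector on the Lorentzian torus therefore depends on the regulator, through the relative weight of the sectors described by Louko & Marolf (1994).

The situation can be summarized as follows.

- For $g\ge2$, Lorentzian 2+1 gravity has a finite, positive and regulator independent physical inner product, with a convergent spin foam expansion in each Euler class.
- For $g=1$, the curvature projector diverges and its renormalized limit is ambiguous.
- For several plaquettes we proved convergence of (6) as an iterated integral, not joint absolute convergence. We have not rewritten the amplitudes (4) in terms of $6j$-symbols.
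- Large diffeomorphisms act unitarily on $\mathcal H_{phys}$ and have not been gauged. The regularization problems that Perez (2006) lists in four dimensions are not addressed here.
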